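# Loop space coefficients for the cord algebra of a thin torus

Claude

*Autonomous unpublished manuscript*

## Abstract

Poppr attached Morse-theoretic cord algebras to the boundary $T_{K,\varepsilon}$ of a thin tube around a knot $K\subset\mathbb R^3$. He identified the version over $\mathbb Z$ with the cord algebra of $K$ and left open the version with loop space coefficients. We prove that this version is well defined and agrees on the chain level with $Cord^M(K;\mathbb Z[\lambda^{\pm1},\mu^{\pm1}])$. Each flow tree of $K$ with $k$ leaves on the diagonal lifts to exactly $2^k$ flow trees of the torus, and these produce the skein relation $1-\mu$. We also show that the isomorphism fails for suitable tori arbitrarily $C^1$-close to $T_{K,\varepsilon}$.

## 1. Introduction

### 1.1 Morse models of the cord algebra

The unit conormal bundle of a knot $K\subset\mathbb R^3$ is a Legendrian torus in $S^*\mathbb R^3$. In degree zero, its Legendrian contact homology is Ng's cord algebra [Ng05, Ng08], which is generated by paths with ends on $K$ subject to skein relations. This follows from [EENS13]. A version in which the coefficients $\lambda,\mu$ do not commute with the cords was proved in [CELN17]. With these coefficients the cord algebra detects the unknot.

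Ng suggested computing the algebra from gradient flow trees on $K\times K$, and Petrak [Pe19] turned this into a knot invariant $Cord^M(K;\mathbb Z[\lambda^{\pm1},\mu^{\pm1}])$. In that model, a chord that shrinks to a point is assigned the value $1-\mu$ by definition.

Poppr [Po26] replaced $K$ by the torus $T_{K,\varepsilon}$ and counted flow trees in the space $M$ of chords that point out of the tube at both ends. His main theorem [Po26, Theorem 2] is a chain-level isomorphism
$$Cord^M(K;\mathbb Z)\cong Cord^M(T_{K,\varepsilon};\mathbb Z)$$
for small $\varepsilon$. Over $\mathbb Z$ the trees that reach the diagonal can be ignored. With loop space coefficients they must be counted, and at the diagonal the fast-slow system used in [Po26] is no longer normally hyperbolic.

From the cusped shape of $M$ and from numerical evidence, Poppr predicted that every shrinking chord of $K$ is replaced by two trajectories on the torus [Po26, Claim 4 and §7.3]. It remained open whether the resulting differential is well defined and whether it agrees with that of the knot. We know of no later progress on these questions.

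### 1.2 Main results

The definitions are recalled in Section 2. The word *generic* refers only to the conditions under which the differential $D_K$ of the knot is defined. A binormal chord $p$ of $K$ of index $i$ lifts to an outward-pointing binormal chord $\hat p$ of $T_{K,\varepsilon}$ of index $i+1$.

**Theorem 1.** *Let $(K,X_0)$ be generic and let $\varepsilon>0$ be sufficiently small. For every binormal chord $p$ of $K$ of index $1$ the following holds.*

*(i.) There are finitely many flow trees from $\hat p$ in $M$, including those with leaves on the diagonal, and all are transversely cut out.*

*(ii.) A flow tree from $p$ with $k$ leaves on the diagonal has exactly $2^k$ lifts to flow trees from $\hat p$. Every tree from $\hat p$ is such a lift.*

*(iii.) $D_T(\hat p)=D_K(p)$.*

*In particular, there is an isomorphism on the chain level, fixing $\lambda$ and $\mu$,*
$$Cord^M(T_{K,\varepsilon};\mathbb Z[\lambda^{\pm1},\mu^{\pm1}])\cong Cord^M(K;\mathbb Z[\lambda^{\pm1},\mu^{\pm1}]).$$

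Putting $\lambda=\mu=1$ recovers [Po26, Theorem 2], which is not used in the proof.

*Idea of the proof.* Hyperbolicity is lost when the chord has length of order $\sqrt\varepsilon$. We rescale at that length and blow up the diagonal, in the manner of [KS01]. The limit system is independent of the knot. It is cooperative in the sense of [Hi82], and this monotonicity singles out two trajectories. An explicit differential identity shows that they never leave $M$.

For longer chords we use trapping strips as in [Po26, Chapter 4], together with a cone estimate that plays the role of the Exchange Lemma [JK94]. Trees are then built by induction from the leaves towards the root.

Trees without vertices give the statement predicted in [Po26, Claim 4].

**Corollary 2.** *Under the hypotheses of Theorem 1, each trajectory from $p$ to the diagonal of $K\times K$ has exactly two lifts to trajectories from $\hat p$ to the diagonal that stay in $M$, and there are no others. The two lifts have opposite signs, and their classes differ by a meridian.*

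The same recipe makes formal sense for any embedded torus, so one would like to remove the hypothesis that the torus is a thin tube. This is impossible.

**Theorem 3.** *Let $(K,X_0)$ be generic. Every $C^1$-neighbourhood of $T_{K,\varepsilon}$ contains a smooth torus $T'$, on which the squared distance is Morse off the diagonal, with the following property. Adjoin to the coefficient ring a free generator for each outward-pointing binormal chord of $T'$ of index $1$, and impose one relation for each such chord of index $2$. Whatever the relations are, the result is not isomorphic to $Cord^M(K)$. This holds both over $\mathbb Z$ and over $\mathbb Z[\lambda^{\pm1},\mu^{\pm1}]$.*

These tori have outward-pointing chords of index $0$, which round tubes never have. We do not decide whether Theorem 1 (iii.) persists, up to isomorphism, for round tubes of all embedded radii.

Finally, [Po26] uses an identification of $Cord^M(K)$ with Ng's algebra, noting that a complete proof has not been published. Granting it, Theorem 1 and [CELN17] identify the algebra of the torus with degree zero Legendrian contact homology. We neither use nor reprove that identification.

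## 2. Morse flow trees

In this section we define the two differentials, including signs, and locate the possible vertices of trees on the torus.

**Notation 4.** Let $\gamma$ be an arc length parametrization of an oriented knot $K$ with curvature $\kappa>0$, torsion $\tau$ and Frenet frame $(\mathbf t,\mathbf n,\mathbf b)$. Put
$$v(s,\theta)=\cos\theta\,\mathbf n(s)+\sin\theta\,\mathbf b(s),\qquad v^\perp=\partial_\theta v .$$
The map $(s,\theta)\mapsto\gamma(s)+\varepsilon v(s,\theta)$ identifies $K\times S^1$ with $T=T_{K,\varepsilon}$. A chord $(x,y)\in T\times T$ has coordinates $(s_1,\theta_1,s_2,\theta_2)$, and a subscript $i$ means evaluation at $(s_i,\theta_i)$. Put $s=(s_1,s_2)$, $P=\gamma(s_2)-\gamma(s_1)$ and
$$E_0=\tfrac12|P|^2,\quad E_\varepsilon=\tfrac12|y-x|^2,\quad F_i=\langle y-x,v_i\rangle,\quad M=\{F_1\ge0,\ F_2\ge0\}.$$
The diagonals of $K\times K$ and $T\times T$ are $\Delta_0$ and $\Delta$. We write $Crit_i$ for the critical points of $E_0$ of index $i$ outside $\Delta_0$.

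Let $X_0=-\nabla E_0+Y$ be gradient-like, where $Y$ vanishes near $\Delta_0$ and near the other critical points. As in [Po26, §6.4], put $X_\varepsilon=-\nabla E_\varepsilon+Y$, where $Y$ is lifted with zero $\theta$-components.

A chord $c=(s_1,s_2)\notin\Delta_0$ is *special* if it is tangent to $K$ at an end. Otherwise the projection of $P$ to the normal plane at $\gamma(s_i)$ equals $k_i\,v(s_i,\theta_i^*)$ with $k_i>0$, and we call $\hat c=(s_1,\theta_1^*,s_2,\theta_2^*)$ the *lift* of $c$. Near $\Delta_0$ put $r=s_2-s_1$. By Taylor's formula, $k_i/r^2$ and $\theta_i^*$ extend smoothly across $r=0$, with
$$k_i=\tfrac12\kappa(s_1)r^2(1+O(r)),\qquad\theta_1^*=O(r),\qquad\theta_2^*=\pi+O(r).\tag{1}$$
For small $\varepsilon$, the critical points of $E_\varepsilon$ in $M\setminus\Delta$ are the lifts of those of $E_0$, with index raised by one [Po26, §3.5].

Join every point of $K\times S^1$ to a base point by some path. Then each path $g$ has a class $[g]\in\pi_1(T)=\langle\lambda,\mu\rangle$, which is multiplicative under concatenation. Here $\mu$ is the positively oriented $\theta$-circle. Counting intersections with a fixed longitude and meridian, as in [Po26], amounts to one such choice. Let $\mathcal A$ be the ring obtained from $\mathbb Z[\lambda^{\pm1},\mu^{\pm1}]$ by freely adjoining $Crit_0$.

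### 2.1 Trees for knots

Let $\mathcal R$ be the set of chords that meet $K$ in their interior. Such a chord is a *simple trisecant* if it has exactly one interior intersection point $\gamma(s_3)$ and is tangent to $K$ at none of the three points. Its *halves* are $(s_1,s_3)$ and $(s_3,s_2)$.

Let $\nu$ be the unit vector in the direction of $\mathbf t(s_3)\times P$. For nearby chords, the equation
$$(1-\ell)\gamma(s_1)+\ell\gamma(s_2)=\gamma(\tilde s_3)+f\nu$$
determines $\ell$, $\tilde s_3$ and $f$ smoothly. Locally $\mathcal R=\{f=0\}$.

**Definition 5.** A non-critical chord $c\notin\mathcal R$ is *regular* if:

- its forward $X_0$-orbit avoids special chords and converges to $\Delta_0$ or to a point of $Crit_0$;
- this orbit meets $\mathcal R$ finitely often, each time at a simple trisecant with $df(X_0)\ne0$ and with regular halves.

The recursion must terminate. We write $n(c)$ for the total number of trisecants occurring in it.

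The pair $(K,X_0)$ is *generic* if $E_0$ is Morse off $\Delta_0$, no critical point lies on $\mathcal R$, and for each $p\in Crit_1$ the points of $W^u(p)\setminus\{p\}$ near $p$ are regular.

These conditions hold for generic $K$ after a small perturbation $Y$; see [CELN17, §7], [Pe19, §2] and [Po26, §§5.1, 7.3].

**Definition 6.** A *marked tree* $\mathfrak t$ rooted at a regular chord $c$ has a first edge along the orbit of $c$. Let $g_1,g_2$ be the paths traced along this edge by the two ends of the lift. There are three possibilities.

(i.) The edge converges to $q\in Crit_0$. Then $\operatorname{wd}\mathfrak t=[g_1]\,q\,[g_2]^{-1}$ and $\operatorname{sgn}\mathfrak t=1$.

(ii.) The edge converges to $\Delta_0$ and carries a mark $\pm$. Let $h_\pm$ be the half meridian from $\theta=0$ to $\theta=\pm\pi$ at the limit point. Then $\operatorname{wd}\mathfrak t=[g_1h_\pm g_2^{-1}]$ and $\operatorname{sgn}\mathfrak t=\mp1$.

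(iii.) The edge stops at a trisecant, where marked trees $\mathfrak t',\mathfrak t''$ rooted at the halves are attached. Then
$$\operatorname{wd}\mathfrak t=[g_1]\operatorname{wd}\mathfrak t'\operatorname{wd}\mathfrak t''\,[g_2]^{-1},\qquad \operatorname{sgn}\mathfrak t=-\operatorname{sign}\big(df(X_0)\big)\operatorname{sgn}\mathfrak t'\operatorname{sgn}\mathfrak t''.$$

Orient $W^u(p)$ for $p\in Crit_1$. A marked tree *from* $p$ has a first edge that leaves $p$ along one of the two branches of $W^u(p)$. It gets an extra sign $-1$ on the negative branch. Put $D_K(p)=\sum_{\mathfrak t}\operatorname{sgn}\mathfrak t\cdot\operatorname{wd}\mathfrak t$. The algebra $Cord^M(K;\mathbb Z[\lambda^{\pm1},\mu^{\pm1}])$ is the quotient of $\mathcal A$ by all $D_K(p)$.

**Remark 7.** This is Petrak's algebra. The cord of a chord $c$ stops on the near side of the tube, opposite to the second end of $\hat c$. Prolong it by the half meridian on which $\theta$ decreases. This only rescales the generators by units. Definition 6 then applies the skein relations of [CELN17, Definition 2.6] along the flow:

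- The factors $[g_i]$ record the framing and the base point.
- The two marks add up to $[h_-]-[h_+]=(1-\mu)[h_-]$.
- The chord with $f>0$ is the concatenation of the halves, and the chord with $f<0$ has a meridian inserted. Their difference is the product of the halves.

### 2.2 Trees for tori

A chord $(x,y)\in M$ *splits* at $z\in T$ if $z$ lies in the open segment from $x$ to $y$ and both $(x,z)$ and $(z,y)$ lie in $M$.

**Definition 8.** A *tree* $\mathfrak u$ rooted at a point of $M\setminus\Delta$ has a first edge which follows $X_\varepsilon$ and stays in $M$. Let $g_1,g_2$ be the paths traced by the two ends.

(i.) If the edge converges to $\hat q$ with $q\in Crit_0$, then $\operatorname{wd}\mathfrak u=[g_1]\,q\,[g_2]^{-1}$.

(ii.) If it converges to a point of $\Delta$, then $\operatorname{wd}\mathfrak u=[g_1g_2^{-1}]$.

(iii.) Otherwise it stops, after positive time, at a chord that splits. Trees $\mathfrak u',\mathfrak u''$ rooted at the halves are attached, and $\operatorname{wd}\mathfrak u=[g_1]\operatorname{wd}\mathfrak u'\operatorname{wd}\mathfrak u''\,[g_2]^{-1}$.

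Trees have finitely many edges. A tree *from* $\hat p$ has its first edge in $W^u(\hat p)$, starting at $\hat p$.

In [Po26] an edge of type (ii.) is continued along $\Delta$ to an auxiliary minimum, which is then set equal to $1$. That cascade contributes $[g]\cdot1\cdot[g]^{-1}=1$, so we omit it.

The signs of general trees are not specified in [Po26]. We fix them by coorientations.

**Definition 9.** In the three cases above, $\mathfrak u$ is *transversely cut out* if the roots of the nearby trees form a cooriented hypersurface as follows.

(i.) The hypersurface is $W^s(\hat q)$, cooriented by $\partial_{\theta_2}$ at $\hat q$.

(ii.) It is a regular zero set of $G_\infty=\lim_{t\to\infty}(F_1-F_2)/|y-x|^2$, cooriented by $dG_\infty$.

(iii.) The trees $\mathfrak u',\mathfrak u''$ are transversely cut out, and the segment crosses $T$ transversely at $z$. Pull back cooriented defining functions of their hypersurfaces to functions $\Phi',\Phi''$ of $(x,y)$. We require $\iota_{X_\varepsilon}(d\Phi''\wedge d\Phi')\ne0$ at the vertex. This covector coorients the hypersurface swept out by $\{\Phi'=\Phi''=0\}$ under the backward flow.

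For a tree from $\hat p$ we also require that the hypersurface be transverse to $W^u(\hat p)$. Orient $W^u(\hat p)$ by the orientation of $W^u(p)$ followed by $\partial_{\theta_2}$. The sign of the tree is $+1$ if $X_\varepsilon$, followed by a positively transverse vector tangent to $W^u(\hat p)$, is a positive basis. Otherwise it is $-1$.

Put $D_T(\hat p)=\sum_{\mathfrak u}\operatorname{sgn}\mathfrak u\cdot\operatorname{wd}\mathfrak u$. The algebra $Cord^M(T_{K,\varepsilon};\mathbb Z[\lambda^{\pm1},\mu^{\pm1}])$ is the quotient of $\mathcal A$ by all $D_T(\hat p)$.

**Lemma 10.** *(i.) There is $r_0>0$ such that, for small $\varepsilon$, no chord with $|r|\le r_0$ splits.*

*(ii.) Suppose that $\varepsilon_n\to0$, that $(x_n,y_n)$ splits at $z_n$, and that these chords converge to a non-special chord $c\notin\Delta_0$. Then every limit point of $z_n$ is an interior intersection point of $c$ with $K$.*

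*Proof.* Let $\varphi$ be the squared distance to $K$, restricted to a unit speed line with direction $e$. At $\gamma(s)$ we have $\varphi''=2(1-\langle e,\mathbf t\rangle^2)$. If $e=\pm\mathbf t$, then $\varphi^{(4)}=6\kappa^2$ there. By compactness, on every segment in a sufficiently small ball around a point of $K$, either $\varphi''>0$ throughout or $\varphi^{(4)}>0$ throughout.

If $(x,y)$ splits at $z$, then $\varphi=\varepsilon^2$ and $\varphi'\ge0$ at $x$, $z$ and $y$.

*Ad (i.):* The function $\varphi$ is constant on neither half, so $\varphi'$ takes a negative value on each. Hence $\varphi''$ takes the signs $-,+,-,+$ in this order. Then $\varphi^{(4)}$ also takes both signs, a contradiction.

*Ad (ii.):* If $z_n$ approached an end of $c$, then $\varphi''>0$ on the short half. This is incompatible with $\varphi$ having equal values at the ends of that half and $\varphi'\ge0$ at its first end. ∎

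## 3. Multiple time scale dynamics

The estimates of this section remain valid close to the diagonal, as long as the chord is much longer than $\sqrt\varepsilon$.

### 3.1 Uniform bounds

Fix a compact set $S\subset K\times K$ without special chords. We take it to be a neighbourhood of $\Delta_0$, of the critical points, and of all edges of the finitely many marked trees from $Crit_1$. Over $S$ we use the angles
$$\alpha=\theta_1-\theta_1^*,\qquad\beta=\theta_2-\theta_2^*,$$
with values in $[-\pi,\pi]$.

Under $-\nabla E_\varepsilon$, the ends $x$ and $y$ move by the tangential parts of $y-x$ and $x-y$. Thus
$$\dot s_i=\pm\frac{\langle y-x,\mathbf t_i\rangle}{1-\varepsilon\kappa_i\cos\theta_i},\qquad\dot\theta_i=-\tau_i\dot s_i\pm\frac{\langle y-x,v_i^\perp\rangle}{\varepsilon},$$
with the upper sign for $i=1$. Substituting $y-x=P+\varepsilon(v_2-v_1)$, we find that $X_\varepsilon$ has the form
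$$\dot s=X_0(s)+\varepsilon R_0,\qquad\dot\alpha=-\frac{k_1}\varepsilon\sin\alpha+R_1,\qquad\dot\beta=\frac{k_2}\varepsilon\sin\beta+R_2.\tag{2}$$
The $R_j$ are smooth in $(s,\alpha,\beta,\varepsilon)$, up to $\varepsilon=0$ and across $\Delta_0$. For $r=0$ they satisfy $R_0=0$ and $R_1=-R_2=\sin(\alpha-\beta)$. Near $\Delta_0$ we have $\dot r=-r\,(2+O(r)+O(\varepsilon))$. Moreover,
$$F_1=k_1\cos\alpha-\tfrac\varepsilon2|v_1-v_2|^2,\qquad F_2=k_2\cos\beta+\tfrac\varepsilon2|v_1-v_2|^2.\tag{3}$$

Give $S\setminus\Delta_0$ a metric that equals $ds_1^2+dr^2/r^2$ near $\Delta_0$. By (1), the quantities $\log(k_1/k_2)$ and $d\log k_i$ are bounded in this metric. So are $X_0$, the $R_j$ and their first derivatives.

Put $\Lambda=k_1/\varepsilon$. The *slope* of a tangent vector $(\delta s,\delta\alpha,\delta\beta)$ is $|\delta\beta|/N$, where $N=\max(|\delta s|,|\delta\alpha|)$.

**Lemma 11.** *There are positive constants $a$, $B_0$, $\alpha_0<1$ and $\Lambda_0\ge B_0/\alpha_0$ such that the following holds where $s\in S$ and $\Lambda\ge\Lambda_0$.*

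*(i.) If $B_0/\Lambda\le|\alpha|\le1$, then $\log|\alpha|$ and $\log(\Lambda|\alpha|)$ decrease at rate at least $a\Lambda$. If $B_0/\Lambda\le|\beta|\le2$, then $\log|\beta|$ and $\log(\Lambda|\beta|)$ increase at rate at least $a\Lambda$.*

*(ii.) We have $F_1>0$ if $|\alpha|\le1$, $F_2>0$ if $|\beta|\le1$, and $F_2<0$ if $|\beta|\ge2$.*

*(iii.) Let $B>0$ and $0<\sigma_1\le\sigma_2<\infty$. Consider an orbit with $|\alpha|\le\alpha_0$ and $|\beta|\le B/\Lambda$, on which $\Lambda$ exceeds a constant depending only on $B,\sigma_1,\sigma_2$. Under the linearized flow, the logarithm of the slope of a vector increases at rate at least $a\Lambda$ whenever the slope lies in $[\sigma_1,\sigma_2]$.*

*Proof.* We have $|\dot\Lambda|\le C\Lambda$. The functions $\sin|\alpha|/|\alpha|$ and $\sin|\beta|/|\beta|$ are bounded below on the ranges in (i.). So (i.) follows from (2) by taking first $B_0$ and then $\Lambda_0$ large. Part (ii.) follows from (3).

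For (iii.), linearize (2):
$$\begin{aligned}
\tfrac d{dt}\delta s&=O(N+|\delta\beta|),\\
\tfrac d{dt}\delta\alpha&=-\Lambda\cos\alpha\,\delta\alpha+O(\Lambda|\alpha|)\,|\delta s|+O(N+|\delta\beta|),\\
\tfrac d{dt}\delta\beta&=\tfrac{k_2}{\varepsilon}\cos\beta\,\delta\beta+O(\Lambda|\beta|)\,|\delta s|+O(N+|\delta\beta|).
\end{aligned}$$
If $\alpha_0$ is small and $|\delta\alpha|\ge|\delta s|$, the first term of the second line dominates the second term. Hence the upper derivative of $N$ is at most $C(N+|\delta\beta|)$.

For $|\beta|\le1$, the logarithm of the slope $\sigma$ therefore has lower derivative at least
$$\frac{k_2}{\varepsilon}\cos1-\frac{C(1+B)}\sigma-C(1+\sigma).$$
After decreasing $a$, this exceeds $a\Lambda$ for large $\Lambda$. ∎

### 3.2 Tracking hypersurfaces

**Definition 12.** A *sheet* over $U\subset S\setminus\Delta_0$ is a family of graphs $\beta=b_\varepsilon(s,\alpha)$ over $\{s\in U,\ |\alpha|\le\alpha_0\}$, defined for small $\varepsilon$, with $\sup|b_\varepsilon|=O(\varepsilon)$ and $\sup|db_\varepsilon|\to0$.

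**Lemma 13.** *For each $B\ge B_0$ there is $\Lambda_B>\max(B,\Lambda_0)$ with the following property. Let $U$ be open and relatively compact in the interior of $S\setminus\Delta_0$. For small $\varepsilon$, let $\chi$ and $j$ be functions of $(s,\alpha)$, and put*
$$\Sigma=\{\chi=0\},\qquad J=\Sigma\cap\{\beta=j\}.$$
*Assume that every orbit starting in $\{s\in U,\ |\alpha|\le\alpha_0\}$ reaches $\Sigma$, after a time bounded below independently of $\varepsilon$. Assume that $s\in S$ and $\Lambda\ge\Lambda_B$ until then, and that at the point of arrival*
$$|d\chi|\le B,\qquad|X_\varepsilon\chi|\ge1/B,\qquad|j|\le B/\Lambda,\qquad|dj|\le B.$$

*Then the starting points of the orbits that stay in $M$ and arrive in $J$ form a sheet over $U$. These orbits satisfy $|\beta|\le B/\Lambda$. Transported along such an orbit, $\partial_\beta$ is transverse to $TJ+\mathbb RX_\varepsilon$, and it points to the same side as $\partial_\beta$ at the point of arrival.*

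*Proof.* During an initial time interval of fixed length, $\Lambda$ is of order $1/\varepsilon$. By Lemma 11 (i.), every orbit keeps $|\alpha|\le\alpha_0$ and satisfies $|\alpha|\le B_0/\Lambda$ after a time $o(1)$.

An orbit in $M$ has $|\beta|<2$. Once $\Lambda|\beta|$ exceeds $B$, it keeps growing. So an orbit in $M$ that arrives in $J$ has $|\beta|\le B/\Lambda$ throughout. Conversely, orbits with this bound lie in $M$ by Lemma 11 (ii.).

At a point of arrival in $J$, (2) shows that $X_\varepsilon$ is bounded in terms of $B$. It is also uniformly transverse to $\Sigma$. Hence all vectors in $TJ+\mathbb RX_\varepsilon$ have slope less than some $\sigma_2=\sigma_2(B)$. By Lemma 11 (iii.) we can choose $\Lambda_B$ so that the convex cone $\{\delta\beta\ge\sigma_2N\}$ is forward invariant along these orbits. This proves the assertion about $\partial_\beta$.

*Existence and uniqueness.* Fix $(s,\alpha)$ and let the initial value of $\beta$ run through $[-1,1]$. Stop the orbit when it reaches $\Sigma$ or $|\beta|=1$. Both are crossed transversely, so the stopping point depends continuously on the initial value.

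Call the initial value *positive* if the orbit stops with $\beta=1$, or on $\Sigma$ with $\beta>j$. Define *negative* values symmetrically. These are disjoint open sets containing $1$ and $-1$ respectively, so some value is neither. Such a value arrives in $J$, and its orbit has $|\beta|\le B/\Lambda$.

By the assertion about $\partial_\beta$, the function $\beta-j$ at arrival has positive derivative at every such value. So the value is unique, and it is a smooth function $b_\varepsilon(s,\alpha)$. It is $O(\varepsilon)$ because $|\beta|\le B/\Lambda$.

*The slope.* Fix $\sigma_1>0$. For small $\varepsilon$, Lemma 11 (iii.) shows that a vector of slope at least $\sigma_1$ reaches slope $\sigma_2$ during the initial time interval. Its slope then stays at least $\sigma_2$, so the vector is not tangent to the graph. Hence $db_\varepsilon\to0$ uniformly. ∎

## 4. Dynamics near the diagonal

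We now treat chords of length $O(\sqrt\varepsilon)$. The two signs of $r$ lead to the same limit equations, and we fix one of them.

### 4.1 Rescaling and blow-up

Put
$$\eta=\sqrt\varepsilon,\quad u=|r|\sqrt{\frac{\kappa(s_1)}{2\varepsilon}},\quad\rho=u^2,\quad\phi=\theta_2-\theta_1,\quad G=\frac{F_1-F_2}{2\varepsilon},\quad H=\frac{F_1+F_2}{2\varepsilon}.$$
Then $M=\{|G|\le H\}$ and $k_i/\varepsilon=\rho\,(1+O(\eta u))$. By (1)–(3), on bounded ranges of $u$ the field $X_\varepsilon$ and the functions $G,H$ are smooth in $(s_1,u,\theta_1,\theta_2,\eta)$, up to $\eta=0$.

At $\eta=0$ we have $\theta_1=\alpha$, $\theta_2=\pi+\beta$ and $\dot s_1=0$. In the variables
$$\xi=\tfrac12(\pi+\alpha+\beta),\qquad\zeta=\tfrac12(\pi+\beta-\alpha)=\tfrac12\phi$$
the limit system is
$$\dot\rho=-4\rho,\qquad\dot\xi=-\rho\sin\xi\cos\zeta,\qquad\dot\zeta=-\sin\zeta\,(\rho\cos\xi+2\cos\zeta),\tag{4}$$
and
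$$G=\rho\cos\xi\cos\zeta-2\sin^2\zeta,\qquad H=\rho\sin\xi\sin\zeta.\tag{5}$$
Lemma 11 (i.) and (ii.) hold for (4) with $\Lambda=\rho$, by the same proof.

**Lemma 14.** *Write $\phi=u\psi$ modulo $2\pi$. In the coordinates $(s_1,u,\theta_1,\psi)$, the field $X_\varepsilon/u$ and the functions $\bar G=G/u^2$ and $\bar H=H/u^3$ extend smoothly to $u=0$, jointly with $\eta$. The extended field is transverse to $\{u=0\}$. At $u=\eta=0$,*
$$\bar G=\cos\theta_1-\tfrac12\psi^2,\qquad\bar H=\tfrac12\psi\sin\theta_1.$$
*On $M$ we have $|\psi|\le C$, with $C$ independent of $\eta$.*

*Proof.* The field $X_\varepsilon$ vanishes on $\Delta=\{u=\phi=0\}$. On any surface, in any chart, the difference of the two ends satisfies $\dot d=-2d+O(|d|^2)$. So the linear part of $(\dot u,\dot\phi)$ along $\Delta$ is $-2(u,\phi)$. This holds for $\eta>0$, and by continuity for $\eta=0$.

Also $\dot u/u$ is smooth, since $\dot r$ vanishes for $r=0$. Hence $u\dot\psi=\dot\phi-\psi\dot u$ is divisible by $u^2$, while $\dot s_1$ and $\dot\theta_1$ are divisible by $u$. Finally, $\dot u/u=-2$ on $\{u=0\}$.

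By (3), $G$ vanishes to second order on $\Delta$. The function $H=(k_1\cos\alpha+k_2\cos\beta)/2\varepsilon$ is $u^2$ times a smooth function that vanishes on $\Delta$. This gives the extensions, and their values follow from (5).

On $M$, the inequality $F_1\ge0$ gives $|v_1-v_2|^2\le2k_1/\varepsilon\le Cu^2$. Taking $|\phi|\le\pi$, we get $|\phi|\le C(|v_1-v_2|+|r|)\le Cu$. ∎

Enlarge $C$ so that $C>2$, and let
$$Z_\eta=\{u=0,\ \bar G=0,\ |\psi|\le C\}.$$
At $\eta=0$ this is the regular zero set $\psi^2=2\cos\theta_1$. So for small $\eta$ the $Z_\eta$ form a smooth family of closed surfaces.

Since $M=\{|\bar G|\le u\bar H\}$, **every orbit that stays in $M$ while $u\to0$ ends on $Z_\eta$.** Also, $G_\infty$ is a positive smooth multiple of the value of $\bar G$ at the end point.

### 4.2 The limit system

We drop the constant variable $s_1$. From (4) and (5),
$$\dot H=-(4+2\rho\cos\xi\cos\zeta+2\cos^2\zeta)\,H.$$
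Thus $\dot{\bar H}=O(\rho)\bar H$, and the sign of $\bar H$ is preserved down to $u=0$. The region $H>0$ is the open square $0<\xi,\zeta<\pi$, that is, $|\alpha|+|\beta|<\pi$.

The part of $Z_0$ with $\bar H>0$ consists of two arcs. One is
$$Z^+=\{0<\theta_1<\pi/2,\ \psi=\sqrt{2\cos\theta_1}\}.$$
Orbits that end on it have $\zeta\to0$. The other arc $Z^-$ is its image under the symmetry $(\alpha,\beta)\mapsto(-\alpha,-\beta)$, which preserves (4) and (5). Orbits that end on $Z^-$ have $\zeta\to\pi$.

**Lemma 15.** *Consider the orbits of (4) that end on $Z^+$.*

*(i.) Along each of them $G<0$, and $G/H\to0$ as $\rho\to0$.*

*(ii.) If in addition $(\alpha,\beta)\to0$ as $\rho\to\infty$, then $G>-H$ along the whole orbit.*

*(iii.) For all large $\rho_*$, these orbits meet $\{\rho=\rho_*,\ |\alpha|\le1\}$ in a graph $\beta=j^+(\alpha)$ over $[-1,1]$, with $|j^+|\le B_0/\rho_*$ and $|dj^+|<1$. On this graph, the end value of $\bar G$ has negative derivative in the direction $\partial_\beta$.*

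*Proof.* Put $Q=G/H$. Differentiating (5) along (4) gives
$$H\dot Q=\rho^2(\cos^2\xi+\cos^2\zeta)+2\rho\cos\xi\cos\zeta-4\sin^2\zeta-4\sin^4\zeta .$$
Substituting $\rho\cos\xi\cos\zeta=G+2\sin^2\zeta$ turns this into
$$H\dot Q=\rho^2-H^2+G^2+(2+4\sin^2\zeta)\,G.\tag{6}$$

*Ad (i.):* At the end point $\bar G=0$ and $\bar H>0$, so $Q=\bar G/(u\bar H)$ has a finite limit $Q_\infty$. Since $H$ is of order $u^3$, (6) gives $\dot Q\to2Q_\infty$. Hence $Q_\infty=0$.

We have $H\le\rho$, with equality only at $\xi=\zeta=\pi/2$, where $G=-2$. So (6) shows that $\dot Q>0$ wherever $Q\ge0$. As $Q\to0$, we must have $Q<0$ throughout.

*Ad (ii.):* The closed quadrants $\{\xi,\zeta\le\pi/2\}$ and $\{\xi,\zeta\ge\pi/2\}$ are forward invariant. An orbit that lies in one of the two remaining open quadrants has therefore been there at all earlier times. In those quadrants $|\xi-\pi/2|$ decreases, so it could not tend to $0$ in the past. Since $\zeta\to0$ in the future, we conclude that $\xi,\zeta\le\pi/2$ at all times.

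Next, $\alpha=\xi-\zeta$ satisfies $\dot\alpha=-\rho\sin\alpha+\sin2\zeta$, which is positive whenever $\alpha<0$. As $\alpha\to0$ in the past, $\alpha\ge0$ at all times. Consequently
$$\sin\xi\cos\alpha=\sin\zeta+\cos\xi\sin\alpha\ge\sin\zeta .$$

Suppose that $Q=-1$ at some time. Then $G+H=\rho\cos\alpha-2\sin^2\zeta=0$, so $\rho\le2\sin\xi\sin\zeta$. By (6),
$$H\dot Q=\rho\,\big(\rho-(2+4\sin^2\zeta)\sin\xi\sin\zeta\big)<0 .$$
So $Q$ can cross $-1$ only downwards. Since $Q\to0$, we have $Q>-1$ throughout.

*Ad (iii.):* In the linearization of (4) with $\delta\rho=0$, both off-diagonal entries equal $\rho\sin\xi\sin\zeta>0$. So a nonzero vector with $\delta\xi,\delta\zeta\ge0$ keeps these signs. By Lemma 14 it arrives at $u=0$ as a nonzero vector with $\delta\theta_1,\delta\psi\ge0$. There
$$d\bar G=-\sin\theta_1\,\delta\theta_1-\psi\,\delta\psi<0 .$$
This applies to $\partial_\beta$ and gives the last assertion. It also shows that the curve cut out on $\{\rho=\rho_*\}$ has $\delta\xi\,\delta\zeta<0$, which means $|\delta\beta|<|\delta\alpha|$. So the curve is a graph over an interval of $\alpha$.

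The ends of $Z^+$ flow backwards into the invariant sides $\zeta=0$ and $\xi=0$ of the square. There $\alpha>0$ and $\alpha<0$ respectively. So the interval contains $0$.

Suppose that a point of the graph has $|\alpha|\le1$ and $|\beta|>B_0/\rho_*$. While $\rho$ falls from $\rho_*$ to $\rho_*/2$, we have $\int\rho\,dt=\rho_*/8$. For large $\rho_*$, Lemma 11 (i.) then forces $|\beta|\ge2$ at some time in this range, while still $|\alpha|\le1$. At that time $F_1>0>F_2$, so $G>0$, contradicting (i.).

Thus $|j^+|\le B_0/\rho_*$ wherever $|\alpha|\le1$. In particular the graph cannot reach the boundary of the square over $[-1,1]$, so it is defined on all of that interval. ∎

### 4.3 The two sheets

**Lemma 16.** *Let $c$ be a regular chord on an edge of a marked tree from $Crit_1$, whose orbit converges to $\Delta_0$ without meeting $\mathcal R$. Then $c$ has a neighbourhood $U$ such that, for small $\varepsilon$, the trees rooted in $\{s\in U,\ |\alpha|\le\alpha_0\}$ have no vertices, and their roots form two sheets $W_+$ and $W_-$ over $U$.*

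*These trees are transversely cut out. The vector $\partial_\beta$ crosses $W_\pm$ with sign $\mp1$, and the word of a tree in $W_\pm$ is the one in Definition 6 (ii.), after joining its root to $\hat c$ by a short path.*

*Proof.* By (2), the $s$-component follows the orbit of $c$ into $\{|r|\le r_0\}$. After shrinking $r_0$, it then stays there, and $\rho$ decreases to $0$. By Lemma 10 there are no vertices.

*The target.* Flow $Z_\eta$ backwards to $\Sigma=\{\rho=\rho_*\}$. By Lemma 14 this gives a smooth family of closed surfaces. The box $\{|\alpha|\le\alpha_0,\ |\beta|\le2\}$ lies in the open square. By Lemma 15 (iii.) and the symmetry, for small $\eta$ the surface meets this box in two graphs
$$J^\pm=\{\beta=j_\varepsilon^\pm(s_1,\alpha)\},\qquad|j_\varepsilon^\pm|\le2B_0/\Lambda,\qquad|dj_\varepsilon^\pm|\le2.$$
An orbit that stays in $M$ forever crosses $\Sigma$ inside the box and ends on $Z_\eta$. So it passes through $J^+$ or $J^-$.

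With $\chi=\log(\rho/\rho_*)$, the bounds in Lemma 13 hold with a constant $B$ independent of $\rho_*$. Fix a large $\rho_*>2\Lambda_B$. Lemma 13 gives two sheets $W_\pm$ whose orbits stay in $M$ until they reach $J^\pm$.

*These orbits stay in $M$ afterwards.* Otherwise take a sequence of counterexamples with $\varepsilon\to0$, say in $W_+$. A subsequence converges to an orbit of (4) that ends on $Z^+$. The bounds $|\alpha|,|\beta|\le B/\Lambda$ pass to the limit on $\rho_*\le\rho<\infty$. So Lemma 15 (i.) and (ii.) give
$$|\bar G/u|<\bar H\qquad\text{for }0\le u\le\sqrt{\rho_*}$$
along the limit orbit, including $u=0$. On orbits that end on $Z_\eta$, both sides are continuous functions of $u$, $\eta$ and the end point, because $\bar G$ is smooth and vanishes at the end point. So the strict inequality holds for the nearby orbits as well, a contradiction.

*Signs and words.* Transversality and the sign $-1$ on $W_+$ follow from Lemmata 15 (iii.) and 13. The symmetry preserves $G$ and reverses $\partial_\beta$, so the sign on $W_-$ is $+1$.

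On the part of the orbit near the diagonal, a continuous lift of $\phi$ starts near $\pi$. It tends to $0$ on $W_+$ and to $2\pi$ on $W_-$. So $\theta$ changes by approximately $\pm\pi$ along the corresponding part of $g_1g_2^{-1}$, as it does along $h_\pm$. ∎

## 5. Cord algebras

We use the following standard form of Fenichel's theorem at the critical points.

**Remark 17** ([Fe79], [Sz91]; see also [Po26, §6.2])**.** Off the diagonal, $\{\alpha=\beta=0\}$ is a normally hyperbolic critical manifold of (2), and the slow flow is $X_0$. Let $c_0\notin\Delta_0$ be a nondegenerate critical point of $E_0$. Then $\hat c_0$ has a neighbourhood, independent of $\varepsilon$, in which its local stable and unstable manifolds are $O(\varepsilon)$-close in $C^1$ to
$$\{s\in W^s_{loc}(c_0),\ \beta=0\}\qquad\text{and}\qquad\{s\in W^u_{loc}(c_0),\ \alpha=0\}.$$
They contain all orbits that remain in this neighbourhood for all positive, respectively negative, times.

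**Proposition 18.** *Let $c$ be a regular chord on an edge of a marked tree from $Crit_1$. Then $c$ has a neighbourhood $U$ such that, for small $\varepsilon$, the trees rooted in $\{s\in U,\ |\alpha|\le\alpha_0\}$ fall into families $W_{\mathfrak t}$, one for each marked tree $\mathfrak t$ rooted at $c$, with the following properties.*

*(i.) The trees of $W_{\mathfrak t}$ are transversely cut out, and passing to the root is a bijection from $W_{\mathfrak t}$ onto a sheet over $U$.*

*(ii.) The vector $\partial_\beta$ crosses this sheet with sign $\operatorname{sgn}\mathfrak t$.*

*(iii.) Each tree of $W_{\mathfrak t}$ has the word $\operatorname{wd}\mathfrak t$, after joining its root to $\hat c$ by a short path.*

*Proof.* We use induction on $n(c)$. Every edge constructed below has $|\alpha|,|\beta|<1$, and its $s$-component is close to the corresponding edge of $\mathfrak t$, apart from the final pieces treated in Lemma 16. So (iii.) will follow from the construction.

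*The case $n(c)=0$.* If the orbit of $c$ converges to $\Delta_0$, apply Lemma 16. Suppose that it converges to $q\in Crit_0$. For small $U$ and $\varepsilon$, the $s$-component enters a small neighbourhood of $q$ and stays there. By Lemma 10 there are no vertices.

By Lemma 11, an orbit that stays in $M$ forever eventually has $\alpha,\beta=O(\varepsilon)$. So it lies in $W^s(\hat q)$ by Remark 17. Conversely, the local stable manifold lies in $M$.

Now apply Lemma 13. Take for $\Sigma$ the preimage of a transversal to the orbit of $c$ near $q$, and put $J=\Sigma\cap W^s_{loc}(\hat q)$. The sign is $+1$.

*The inductive step.* Let $c_0$ be the first trisecant on the orbit of $c$. Let $c',c''$ be its halves, and let $c_1$ be a point of the orbit slightly after $c_0$. The proposition holds for $c'$, $c''$ and $c_1$. By Lemma 10, a tree rooted near $c$ either reaches a transversal through $c_1$ without a vertex, or has its first vertex near $c_0$.

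Trees of the first kind come from Lemma 13, with $j$ given by a sheet near $c_1$. They account for the marked trees that do not split at $c_0$, with the correct signs.

*Trees with a vertex near $c_0$.* Choose coordinates $(w,f)$ on $K\times K$ near $c_0$, so that $w$ parametrizes $\mathcal R$. Write the splitting point as $z=\gamma(s_3)+\varepsilon v(s_3,\theta_3)$. Put $\omega=\theta_3-\theta_3^*(w)$, where $\theta_3^*(w)$ is the angle of the normal projection of the trisecant $(w,0)$ at its middle point.

At $\varepsilon=0$, the equation $z=(1-\ell)x+\ell y$ has invertible Jacobian with respect to $(f,s_3,\ell)$. So the collinear triples are parametrized by $(w,\alpha,\beta,\omega)$, with
$$f=\varepsilon A(w,\alpha,\beta,\omega,\varepsilon)$$
for a smooth function $A$. Taking the $\nu$-component of the equation shows that $\partial_\omega A=\cos\omega$ at $c_0$ for $\varepsilon=0$.

Along $\mathcal R$, a chord and its halves have the same direction. So the angles of the two halves satisfy
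$$\alpha'=\alpha+O(\varepsilon),\qquad\beta'=\omega+O(\varepsilon),\qquad\alpha''=\omega+O(\varepsilon),\qquad\beta''=\beta+O(\varepsilon),$$
with errors measured in $C^1$.

At the vertex $\alpha=O(\varepsilon)$, by Lemma 11. So the proposition applies to the first half, which lies on the sheet $b'$ of some marked tree $\mathfrak t'$. This gives $\omega=O(\varepsilon)$. Hence the proposition also applies to the second half, which lies on the sheet $b''$ of some $\mathfrak t''$.

Conversely, fix $\mathfrak t'$ and $\mathfrak t''$, and consider the equations
$$\beta'=b'(s',\alpha'),\qquad\beta''=b''(s'',\alpha'').$$
They equate $(\omega,\beta)$ to a map that is $O(\varepsilon)$ in $C^0$ and $o(1)$ in $C^1$. By the contraction principle they have, for $|\alpha|\le\alpha_0/2$, a unique solution $(\omega,\beta)$. As a function of $(w,\alpha)$, it satisfies the same bounds. The possible vertices therefore form a surface
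$$J=\{f=\varepsilon\tilde A(w,\alpha),\ \beta=j(w,\alpha)\},$$
with $\tilde A$ bounded in $C^1$, $j=O(\varepsilon)$ and $dj\to0$.

Put $\chi=f-\varepsilon\tilde A$. Where $\alpha=O(\varepsilon)$, we have $X_\varepsilon\chi=df(X_0)+O(\varepsilon)$, which is bounded away from zero. So each orbit crosses $\{\chi=0\}$ exactly once near $c_0$, and Lemma 13 gives a sheet over $U$. It consists of the trees that correspond to the marked tree splitting into $\mathfrak t'$ and $\mathfrak t''$ at $c_0$.

*The sign at the vertex.* Work in the coordinates $(w,\alpha,\beta,\omega)$. By induction,
$$d\Phi'=\operatorname{sgn}\mathfrak t'\,(d\omega+o(1)),\qquad d\Phi''=\operatorname{sgn}\mathfrak t''\,(d\beta+o(1)).$$
The derivatives $\dot w,\dot\alpha,\dot\beta$ are bounded at the vertex. Differentiating $f=\varepsilon A$ therefore gives
$$\varepsilon X_\varepsilon=\frac{df(X_0)}{\partial_\omega A}\,\partial_\omega+o(1).$$
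The vector $\partial_\beta$ of $T\times T$ becomes $\partial_\beta+O(1)\,\partial_\omega$. Hence
$$\varepsilon\,(d\Phi''\wedge d\Phi')(X_\varepsilon,\partial_\beta)=-\operatorname{sgn}\mathfrak t'\operatorname{sgn}\mathfrak t''\,\frac{df(X_0)}{\partial_\omega A}+o(1).$$
Since $\partial_\omega A>0$, this is nonzero and has the sign in Definition 6 (iii.). By Lemma 13 the sign is the same at the root. ∎

*Proof of Theorem 1.* Choose points $c_+$ and $c_-$ close to $p$ on the two branches of $W^u(p)$, and transversals to $X_0$ through them. By Remark 17, the local unstable manifold of $\hat p$ meets the preimage of each transversal in a curve. This curve is $C^1$-close to a segment in the direction $\partial_\beta$ centred at $\hat c_\pm$.

By Lemma 10 there are no vertices while $s$ is near $p$. By Lemma 11, an orbit that reaches $|\beta|\ge B_0/\Lambda$ there leaves $M$ within time $o(1)$. So the first edge of every tree from $\hat p$ passes through one of the two curves. Conversely, an orbit from $\hat p$ through a point of these curves with $\beta=O(\varepsilon)$ stays in $M$ up to that point.

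Each curve meets each sheet of Proposition 18 exactly once, and transversely. Thus the trees from $\hat p$ are transversely cut out and are in bijection with the marked trees from $p$. A tree with $k$ leaves on $\Delta_0$ has $2^k$ markings, which proves (i.) and (ii.).

At these intersection points, $X_\varepsilon$ followed by the tangent of the curve in the direction of increasing $\beta$ is a basis of $TW^u(\hat p)$. It is positive over $c_+$ and negative over $c_-$. By Proposition 18 (ii.) and (iii.), the bijection therefore preserves signs and words. This proves (iii.). ∎

Corollary 2 is the case of trees without vertices.

**Example 19.** A non-circular ellipse is generic with $Y=0$. It has no special chords, no trisecants and no binormal chords of index $0$. The chords of index $1$ are the two orientations of the minor axis. Both branches of each unstable manifold reach the diagonal, and their classes differ by the planar longitude $\lambda$. So there are four trajectories from each $\hat p$, and
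$$Cord^M(T_{K,\varepsilon};\mathbb Z[\lambda^{\pm1},\mu^{\pm1}])=\mathbb Z[\lambda^{\pm1},\mu^{\pm1}]\big/\big((1-\lambda)(1-\mu)\big).$$
This confirms, over $\mathbb Z$, the conditional computation modulo $2$ in [Po26, §7.3].

## 6. Tori that are not tubes

In this section we prove Theorem 3. For a torus on which $E=\frac12|y-x|^2$ is Morse off the diagonal, let $m_i$ be the number of outward-pointing binormal chords of index $i$.

**Lemma 20.** *In every $C^1$-neighbourhood of $T_{K,\varepsilon}$ there are such tori with $m_1-m_2$ arbitrarily large.*

*Proof.* *A chord of index $0$.* The lift of a diameter of $K$ is an outward-pointing binormal chord. Take its direction as the vertical one and let $L$ be its length. Near its ends, the torus is given by graphs of functions $f_1$ and $L+f_2$ over the horizontal plane. In horizontal coordinates $a_1,a_2$, up to third order,
$$E=\tfrac12L^2+\tfrac12|a_2-a_1|^2+L\big(f_2(a_2)-f_1(a_1)\big).$$
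A $C^1$-small change on tiny discs achieves $f_1=-|a_1|^2$ and $f_2=|a_2|^2$ near $0$. The chord is then a nondegenerate minimum.

By multijet transversality, a further $C^\infty$-small perturbation makes $E$ Morse off the diagonal. It also ensures that two binormal chords share an end only if one is the reverse of the other. Call the resulting torus $T_1$, and its chord of index $0$ just constructed $(x_0,y_0)$.

*Creating pairs.* Let $\varphi$ be the distance from the part of $T_1$ near $x_0$. It is smooth near $y_0$, because $x_0$ is a nondegenerate minimum of $E(\cdot,y_0)$.

Suppose that $T'$ is sufficiently $C^1$-close to $T_1$ and differs from it only very near $y_0$. By compactness, the binormal chords of $T'$ with an end near $y_0$ are close to $(x_0,y_0)$ or to its reverse. The latter point inwards. The former point outwards, and they correspond to the critical points of $\varphi|_{T'}$ near $y_0$, with the same index and nullity. All other binormal chords are unchanged.

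The gradient of $\varphi$ at $y_0$ is normal to $T_1$. So we may specify $T'$ as a graph, by prescribing $\varphi|_{T'}$ on a small disc. For $T_1$ this function is $\varphi(y_0)+|a|^2$ in Morse coordinates $a$.

By creating $k$ cancelling pairs, choose a Morse function $\Psi$ on $\mathbb R^2$ that equals $|a|^2$ outside a compact set and has $k+1$ minima, $k$ saddles and no maxima. Prescribe $\varphi(y_0)+t^2\Psi(a/t)$. As $t\to0$, the resulting tori converge to $T_1$ in $C^1$. They have $m_0$ and $m_1$ increased by $k$, and $m_2$ unchanged. ∎

*Proof of Theorem 3.* For a ring $\mathcal B$, let $\mathcal B_{\mathbb C}$ be its largest commutative quotient tensored with $\mathbb C$.

Setting $\lambda=\mu=1$ and all generators equal to $0$ annihilates every $D_K(p)$. So $Cord^M(K)_{\mathbb C}$ is a nonzero finitely generated algebra. Let $d$ be its Krull dimension, and choose $T'$ from Lemma 20 with $m_1-m_2>d$.

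Let $\mathcal B$ be any ring as in the theorem. Then $\mathcal B_{\mathbb C}$ is the quotient of a polynomial ring in $m_1$ variables, over $\mathbb C$ or $\mathbb C[\lambda^{\pm1},\mu^{\pm1}]$, by $m_2$ elements. By Krull's height theorem, it is either zero or of dimension at least $m_1-m_2>d$. In both cases $\mathcal B\not\cong Cord^M(K)$. ∎

## Bibliography

[CELN17] K. Cieliebak, T. Ekholm, J. Latschev, L. Ng, *Knot contact homology, string topology, and the cord algebra*, J. Éc. polytech. Math. 4 (2017); arXiv:1601.02167.

[EENS13] T. Ekholm, J. Etnyre, L. Ng, M. Sullivan, *Knot contact homology*, Geom. Topol. 17 (2013).

[Fe79] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979).

[Hi82] M. W. Hirsch, *Systems of differential equations which are competitive or cooperative. I: Limit sets*, SIAM J. Math. Anal. 13 (1982).

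[JK94] C. K. R. T. Jones, N. Kopell, *Tracking invariant manifolds with differential forms in singularly perturbed systems*, J. Differential Equations 108 (1994).

[KS01] M. Krupa, P. Szmolyan, *Extending geometric singular perturbation theory to nonhyperbolic points – fold and canard points in two dimensions*, SIAM J. Math. Anal. 33 (2001).

[Ng05] L. Ng, *Knot and braid invariants from contact homology II*, Geom. Topol. 9 (2005).

[Ng08] L. Ng, *Framed knot contact homology*, Duke Math. J. 141 (2008).

[Pe19] A. Petrak, *Definition of the cord algebra of knots using Morse theory*, arXiv:1904.12714.

[Po26] M. Poppr, *A cord algebra for tori in three-space*, dissertation, Universität Augsburg; arXiv:2604.14464.

[Sz91] P. Szmolyan, *Transversal heteroclinic and homoclinic orbits in singular perturbation problems*, J. Differential Equations 92 (1991).
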